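\documentclass[11pt]{article}
\usepackage[textwidth=5.5in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[round]{natbib}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dc}{\mathsf{D}^b_c(R)}
\newcommand{\md}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{A short proof of the special value formula\\
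for coherent complexes over the Raynaud ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milne and Ramachandran expressed the special values of the zeta function of a
coherent complex over the Raynaud ring of a finite field in terms of Ext groups
and Hodge numbers. We prove their theorem, in its full generality, by comparing
two maps from a Nygaard modification of the complex to the complex itself. One
map computes the Ext groups. The other is a composite of explicit maps whose
cones compute the Hodge numbers. The rest is linear algebra over $\Z_p$. Slopes,
domino numbers, and $F$-gauges play no part.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

Let $k$ be the field with $q=p^a$ elements, and let $\Dc$ be the category of
coherent complexes of graded modules over its Raynaud ring $R$. This category
receives the de Rham--Witt cohomology of smooth complete varieties over $k$.

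An object $P$ of $\Dc$ has a total complex $sP$, and $sP_\Q$ carries a
semilinear Frobenius operator $\Phi$. The zeta function and the Hodge numbers of
$P$ are
\begin{align*}
Z(P,t)&=\prod\nolimits_j\det\bigl(1-t\Phi^a\mid H^j(sP)_\Q\bigr)^{(-1)^{j+1}},\\
h^{i,j}(P)&=\dim_k H^j(R_1\otimes^L_RP)^i .
\end{align*}
For objects $M$ and $N$, put $\Ext^j(M,N)=\Hom_{\Dc}(M,N[j])$. Cup product with
the canonical generator of $H^1(\mathrm{Gal}(\bar k/k),\Z_p)$ makes these groups
into a complex $E(M,N)$. The definitions are recalled in \S\S1--2. Our purpose is
to give a short proof of the following result.

\begin{theorem}[{\citealt[Theorem 0.1]{MR}}]\label{main}
Let $M$ and $N$ be objects of $\Dc$ with internal Hom
$P=R\underline{\Hom}(M,N)$, and let $r$ be an integer. Suppose that, for every
$j$, the minimum polynomial of $\Phi^a$ on $H^j(sP)_\Q$ has at most a simple
root at $q^r$.
\begin{enumerate}
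\item Each $\Ext^j(M,N(r))$ is finitely generated over $\Z_p$, and
\[
\sum\nolimits_j(-1)^j\rank\Ext^j(M,N(r))=0.
\]
\item The order of the pole of $Z(P,t)$ at $t=q^{-r}$ is
\[
\rho=\sum\nolimits_j(-1)^{j+1}\,j\,\rank\Ext^j(M,N(r)).
\]
\item The complex $E(M,N(r))$ has finite cohomology groups, and
\[
\Bigl|\lim_{t\to q^{-r}}Z(P,t)(1-q^rt)^\rho\Bigr|_p^{-1}
=\chi(M,N(r))\cdot q^{\chi(P,r)},
\]
where
\begin{align*}
\chi(M,N(r))&=\prod\nolimits_j\bigl[H^j(E(M,N(r)))\bigr]^{(-1)^j},\\
\chi(P,r)&=\sum\nolimits_{i\le r}\sum\nolimits_j(-1)^{i+j}(r-i)\,h^{i,j}(P).
\end{align*}
\end{enumerate}
\end{theorem}

Here is the argument. Replace the differential $d\colon P^{r-1}\to P^r$ by $dV$,
and let $A$ be the resulting total complex. There are two natural maps
$\iota,\phi\colon A\to sP$, and after tensoring with $\Q$,
\[
\iota-\phi=(1-p^{-r}\Phi)\circ\iota .
\]
The three terms in (c) come from the three maps in this identity. The cone of
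$\iota-\phi$ computes the Ext groups, the determinant of $1-p^{-r}\Phi$ over
$\Q_p$ gives the zeta value, and the cone of $\iota$ has multiplicative Euler
characteristic $q^{\chi(P,r)}$.

\subsection*{Remarks}

\begin{para}
The proof in \citealt{MR}, which follows \citealt{Milne}, represents the Ext
groups over $\bar k$ by perfect pro-algebraic groups. It measures their unipotent
parts by domino numbers and their \'etale parts by the slope decomposition. It then
converts the result into Hodge numbers by means of Hodge--Witt numbers and a
formula of Crew, Milne, and Ekedahl. We need none of these steps, and we take only
definitions from that article.
\end{para}

\begin{para}
\citet{Mondal} proves a special value formula for $F$-gauges by reduction to
$p$-divisible groups. It implies Theorem \ref{main} through the equivalence of
categories of \citealt{E86}; the invariants on the two sides are compared in
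\citealt{Zhang}. \citet[Theorem 5]{I26} proves the corresponding formula inside
$\Dc$ by Ekedahl's d\'evissage (for the method, we rely on the account in
\citealt[\S1]{Zhang}). These authors also remove the hypothesis on $q^r$ by
modifying the definition of $\chi(M,N(r))$, a refinement that we do not treat.
Our proof does not reduce the formula to special objects. Elementary modules
appear only in Lemma \ref{coh}, where two qualitative facts are read off from
the definition of coherence.
\end{para}

\begin{para}
The closest earlier argument is that of \citet{Hyslop}. For smooth proper schemes
over $\F_p$, he obtains Milne's formula by linear algebra in the manner of
\citealt{Schneider}, with the Hodge factor appearing as the Euler characteristic
of the de Rham--Witt complex modulo its Nygaard filtration (cf.\ \citealt{Morin}).
He notes that the method extends to $F$-gauges over $\F_p$. Our general plan is
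the same, and we do not claim it as new. To reach Theorem \ref{main} from there
one would still need Ekedahl's equivalence, its compatibility with Ext groups and
Hodge numbers, and a passage from $\F_p$ to $\F_q$. Our contribution is to replace
these by two direct calculations: the factorization of $\iota$ in Proposition
\ref{index}, and the description of the cup product by an element of trace one in
Proposition \ref{descent}.
\end{para}

\begin{para}
The modified complex is due to \citet{Nygaard} for varieties and to
\citet[Chapter II]{E86} in general. For varieties, the comparison of $\iota-\phi$
with $1-F$ is in \citealt[\S8.1]{BMS}, and the statement of Proposition
\ref{index} follows from the description given there of the graded pieces of the
Nygaard filtration. The calculus of indices $z(f)$, and the case $\beta=1$ of
Lemma \ref{lin}, are from \citealt[\S5]{Tate}.
\end{para}

\subsection*{Outline of the article}

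Section 1 collects what we need about $\Dc$. Section 2 describes $E(M,N(r))$
without reference to $\bar k$, and Section 3 computes the cones of $\iota-\phi$
and $\iota$. Theorem \ref{main} is proved in Section 4.

\subsection*{Notations}

We write $W$ and $\bar W$ for the Witt vectors of $k=\F_q$ and of $\bar k$, and
$\sigma$ for their Frobenius automorphisms. We put $K=W_\Q$, with trace and norm
$\Tr,\Nm\colon K\to\Q_p$. The order of a finite group $G$ is $[G]$, and
$|p|_p=p^{-1}$.

\section{Review of coherent complexes}

The material in this section is due to Ekedahl, Illusie, and Raynaud; see
\citealt[\S2]{I83}.

\begin{para}
The Raynaud ring $R=R^0\oplus R^1$ is generated over $W$ by a $\sigma$-linear $F$
and a $\sigma^{-1}$-linear $V$ of degree $0$ and a linear $d$ of degree $1$, with
\[
FV=VF=p,\qquad d^2=0,\qquad FdV=d.
\]
These relations give
\begin{equation}\label{rel}
dF=pFd,\qquad Vd=p\,dV,\qquad dFd=dVd=0 .
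\end{equation}
The elements $F^n$, $V^{n+1}$, $F^nd$, $dV^{n+1}$ ($n\ge0$) form a $W$-basis of
$R$. We let $R_m$ denote the right $R$-module $R/(V^mR+dV^mR)$.
\end{para}

\begin{para}
A complex $P$ of graded $R$-modules is a double complex. Its $i$th column $P^i$ is
the part of degree $i$ for the grading, and its horizontal differential is
$d\colon P^i\to P^{i+1}$. The total complex $sP$ is a complex of $W$-modules. The
operator $\Phi$ on $sP_\Q$ is $p^iF$ on the $i$th column; it commutes with $d$ by
\eqref{rel}.
\end{para}

\begin{para}\label{res}
The module $R_1$ has the free resolution
\[
0\to R\xrightarrow{\,x\mapsto(Fx,\,-Fdx)\,}R\oplus R
\xrightarrow{\,(x,y)\mapsto dVx+Vy\,}R\to R_1\to0
\]
(\citealt[I, 3.2]{IR}).\footnote{Here is the verification. As $R$ has no
$p$-torsion, $F$ is injective on it. If $dVx+Vy=0$, then applying $F$ gives
$dx+py=0$. Write $x=Fx'+\sum_{n\ge0}c_nV^n$ with $c_n\in W$. Then
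$\sum c_ndV^n\in pR$ by \eqref{rel}, so $p$ divides every $c_n$, and $x=Fx''$ for
some $x''$. Now $py=-dFx''=-pFdx''$, and so $y=-Fdx''$.} Therefore
$(R_1\otimes_R^LP)^i$ is the total complex of
\begin{equation}\label{hodge}
P^{i-1}\xrightarrow{\,(F,\,-Fd)\,}P^{i-1}\oplus P^i\xrightarrow{\,dV+V\,}P^i,
\end{equation}
with the last term in horizontal degree $0$.
\end{para}

\begin{para}\label{defcoh}
A graded $R$-module is \emph{elementary} if either it is concentrated in degree
$0$ and finitely generated over $W$, with $V$ topologically nilpotent, or it is
one of the modules
\[
U_l=\Bigl(\prod\nolimits_{n\ge0}kV^n\xrightarrow{\ d\ }
\prod\nolimits_{n\ge l}k\,dV^n\Bigr),\qquad l\in\Z,
\]
in degrees $0$ and $1$. In $U_l$, the symbol $dV^n$ stands for $F^{-n}d$ if $n<0$
and is zero if $n<l$; moreover $F=0$ in degree $0$ and $V=0$ in degree $1$. A
complex is \emph{coherent} if it is bounded and its cohomology modules are finite
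successive extensions of degree shifts of elementary modules.

Almost all columns of a coherent complex $P$ are acyclic. Hence $P$ is isomorphic
in $\Dc$ to its subquotient $P^{\ge-n}/P^{>n}$ for large $n$. We shall always
represent $P$ by a double complex with only finitely many nonzero terms.
\end{para}

\begin{lemma}\label{coh}
Let $P\in\Dc$.
\begin{enumerate}
\item Each $H^j(sP)$ is finitely generated over $W$.
\item The maps $1-p^nV$ $(n\ge0)$ and $1-p^nF$ $(n\ge1)$ are quasi-isomorphisms on
every column of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties are preserved by shifts and extensions, and so we may take $P$ to
be an elementary module. Then (a) holds because the map $d$ in $U_l$ has
finite-dimensional kernel and cokernel, and (b) holds because the geometric series
for the inverses converge.
\end{proof}

\begin{para}\label{ek}
We use the following three results, which are already needed to define the terms
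in Theorem \ref{main}.
\begin{enumerate}
\item Every $P\in\Dc$ is complete: the map
$P\to R\varprojlim_m(R_m\otimes_R^LP)$ is an isomorphism (\citealt[2.4]{I83}).
\item For $M,N\in\Dc$, the complex $P=R\underline{\Hom}(M,N)$ is coherent, and
$R\Hom(M,N(r))\simeq R\Hom(W,P(r))$ (\citealt{E85}; \citealt[2.6.2]{I83}). Here
$W$ sits in degree $0$ with $F=\sigma$, and the Tate twist has columns
$P(r)^i=P^{i+r}[-r]$.
\item For $P\in\Dc$, we have
$R\Hom(W,P)\simeq\Cone(1-F\colon P^0\to P^0)[-1]$ (\citealt[III, 1.5]{E85}).
\end{enumerate}
\end{para}

\section{The complex of Ext groups}

From now on, $M$, $N$, $P$, and $r$ are as in Theorem \ref{main}. The hypothesis
on $q^r$ is not needed until \S4.

\subsection*{The complex attached to a pair of maps}

Let $\alpha,\beta\colon A\to B$ be maps of complexes of $\Z_p$-modules. We write
$C(\alpha)=\Cone(\alpha)[-1]$ as $A\oplus eB$, where $e$ is a symbol of degree $1$
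and the differential is
\[
x+ey\mapsto\partial x+e(\alpha x-\partial y).
\]
With $\alpha^j=H^j(\alpha)$, there are exact sequences
\begin{equation}\label{ses}
0\to\Coker\alpha^{j-1}\to H^j(C(\alpha))\to\Ker\alpha^j\to0 .
\end{equation}
The operator $x+ey\mapsto e\beta x$ makes the groups $H^j(C(\alpha))$ into a
complex $E(\alpha,\beta)$, which is functorial in the pair $(\alpha,\beta)$. Its
differential is the composite
\begin{equation}\label{diff}
H^j(C(\alpha))\twoheadrightarrow\Ker\alpha^j\xrightarrow{\ f^j\ }
\Coker\alpha^j\hookrightarrow H^{j+1}(C(\alpha)),
\end{equation}
where $f^j$ is induced by $H^j(\beta)$.

\subsection*{Description of $E(M,N(r))$ over $k$}

\begin{para}\label{defE}
We first spell out the definition in \citealt[\S\S4--5]{MR}. Choose a resolution
$L\to P(r)$ by free graded $R$-modules, and put
\[
Y_m=(R_m\otimes_RL)^0,\qquad Y=\varprojlim Y_m,\qquad
\bar Y=\varprojlim\,(\bar W\otimes_WY_m).
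\]
The transition maps are surjective. By (\ref{ek}a), the maps
$P^r[-r]\leftarrow L^0\to Y$ are quasi-isomorphisms; they commute with $F$ and
with the action of $W$. On $\bar Y$ there are commuting operators
$F=\sigma\otimes F$ and $\gamma=\sigma^a\otimes1$. The complex
$X=C(1-F\mid\bar Y)$ computes the Ext groups over $\bar k$, and $\gamma$ gives the
action of the Frobenius element of $\mathrm{Gal}(\bar k/k)$.

The sequence of flat $W$-modules
$0\to W\to\bar W\xrightarrow{1-\sigma^a}\bar W\to0$ is exact. On tensoring it with
$Y_m$, passing to the limit, and forming $C(1-F)$, we get an exact sequence
\begin{equation}\label{lang}
0\to C(1-F\mid Y)\to X\xrightarrow{\,1-\gamma\,}X\to0 .
\end{equation}
Thus $H^j(C(1-\gamma\mid X))=\Ext^j(M,N(r))$ by (\ref{ek}b,c). By definition,
$E(M,N(r))$ is the complex $E(1-\gamma,1)$ attached to the endomorphisms
$1-\gamma$ and $1$ of $X$. That is, its differential passes from Galois invariants
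to Galois coinvariants by the identity map.
\end{para}

Fix $b\in\bar W$ with $\sigma^ab=b+1$, and put $w=\sigma b-b$. Then $w$ is fixed by
$\sigma^a$, so it lies in $W$, and
\[
\Tr w=\sigma^ab-b=1 .
\]
In particular, $w$ is a unit. (When $q=p$, we have $w=1$.)

\begin{proposition}\label{descent}
The complex $E(M,N(r))$ is isomorphic to the complex $E(1-F,w)$ attached to the
endomorphisms $1-F$ and $w$ of $P^r[-r]$.
\end{proposition}

\begin{proof}
We may replace $P^r[-r]$ by $Y$. Write $C(1-\gamma\mid X)=X\oplus e'X$. By
\eqref{lang}, the inclusion of $C(1-F\mid Y)$ into this complex is a
quasi-isomorphism. Let $x=x_0+ex_1$ be a cocycle of $C(1-F\mid Y)$. The
differential of $E(M,N(r))$ sends its class to that of $e'x$. Since
$F(bx_0)=(b+w)Fx_0$ and $\gamma(bx)=(b+1)x$, the coboundary of $bx$ in
$X\oplus e'X$ is
\[
-e\,wFx_0-e'x .
\]
Hence $E(M,N(r))\simeq E(1-F,-wF)$. This equals $E(1-F,-w)$ by \eqref{diff},
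because $F$ is the identity on the kernel of $H^j(1-F)$. Multiplying the $j$th
term by $(-1)^j$ removes the sign.
\end{proof}

\section{The Nygaard modification}

For $n\in\Z$, let $P\md n$ be the double complex of $\Z_p$-modules obtained from
$P$ by replacing $d\colon P^{n-1}\to P^n$ with $dV$. Put
\[
A=s(P\md r),\qquad B=sP .
\]
Define $\iota,\phi\colon A\to B$ on the $i$th column by the table
\[
\begin{array}{c|cc}
 & i<r & i\ge r\\ \hline
\iota & p^{\,r-1-i}V & 1\\
\phi & 1 & p^{\,i-r}F
\end{array}
\]
These are maps of complexes, by \eqref{rel} and the relation $FdV=d$. Because
$FV=p$,
\begin{equation}\label{phi}
\phi=p^{-r}\Phi\circ\iota\qquad\text{on }A_\Q .
\end{equation}

\subsection*{The map $\iota-\phi$ and the Ext groups}

\begin{proposition}\label{ext}
The complex $E(M,N(r))$ is isomorphic to $E(\iota-\phi,\,w\iota)$.
\end{proposition}

\begin{proof}
Let $A_{\ge r}$ and $B_{\ge r}$ be the subcomplexes formed by the columns
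$i\ge r$. The maps $\iota-\phi$ and $w\iota$ preserve the columns, and on the
$r$th column they are $1-F$ and $w$. Thus inclusion and projection give morphisms
of pairs
\[
(A\rightrightarrows B)\longleftarrow(A_{\ge r}\rightrightarrows B_{\ge r})
\longrightarrow(P^r[-r]\rightrightarrows P^r[-r]).
\]
On each of the finitely many other columns, $\iota-\phi$ is a quasi-isomorphism by
(\ref{coh}b). Both arrows therefore induce quasi-isomorphisms on $C(\iota-\phi)$,
and hence isomorphisms on $E(\iota-\phi,w\iota)$. Now apply (\ref{descent}).
\end{proof}

\subsection*{The map $\iota$ and the Hodge numbers}

A homomorphism $f$ of $\Z_p$-modules is an \emph{isogeny} if its kernel and
cokernel are finite, and its \emph{index} is then $z(f)=[\Ker f]/[\Coker f]$. By
the snake lemma, the index is multiplicative in composites and in short exact
sequences. A map $g$ of bounded complexes is an \emph{isogeny} if every $H^j(g)$
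is one or, equivalently, if its cone has finite cohomology. We then put
\[
z(g)=\prod\nolimits_jz(H^j(g))^{(-1)^j}
=\prod\nolimits_j[H^j(\Cone g)]^{(-1)^{j+1}} .
\]
This too is multiplicative in composites.

\begin{proposition}\label{index}
The map $\iota$ is an isogeny, and $z(\iota)=q^{-\chi(P,r)}$.
\end{proposition}

\begin{proof}
We factor $\iota$ into maps whose cones are the complexes \eqref{hodge}. For
$m\le n$, let $P\md{m,n}$ be obtained from $P\md{n+1}$ by replacing the arrow $d$
entering the $m$th column with $dV$, and the arrow $\delta$ leaving it with
$F\delta$. Here $\delta=d$ if $m<n$, and $\delta=dV$ if $m=n$. By \eqref{rel},
this is a double complex. Since $FdV=d$, and the columns far to the left are zero,
\[
P\md{n,n}=P\md n,\qquad P\md{m,n}=P\md{n+1}\quad\text{for }m\ll0 .
\]
Let $g_{m,n}\colon P\md{m-1,n}\to P\md{m,n}$ be $F$ on column $m-1$, $V$ on column
$m$, and the identity elsewhere:
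\[
\begin{CD}
P^{m-2}@>{dV}>>P^{m-1}@>{Fd}>>P^m@>{\delta}>>P^{m+1}\\
@| @VV{F}V @VV{V}V @|\\
P^{m-2}@>{d}>>P^{m-1}@>{dV}>>P^m@>{F\delta}>>P^{m+1}
\end{CD}
\]
The three squares commute because $FdV=d$, $VFd=pd=dVF$, and $F\delta V=\delta$.

The columns on which $g_{m,n}$ is the identity contribute acyclic pieces to its
cone. The cone is therefore quasi-isomorphic to the total complex of the middle
square. This is \eqref{hodge} for $i=m$, with the last term in horizontal degree
$m$; in other words, it is $(R_1\otimes_R^LP)^m[-m]$. Hence $g_{m,n}$ is an
isogeny on total complexes, and
\begin{equation}\label{step}
\log_qz(g_{m,n})=-\sum\nolimits_j(-1)^{m+j}h^{m,j}(P).
\end{equation}

For fixed $n$, the $g_{m,n}$ with $m\le n$ compose to a map $P\md{n+1}\to P\md n$.
It is $FV=p$ on the columns $i<n$, it is $V$ on column $n$, and it is $1$ on the
columns $i>n$. As $P\md n=P$ for $n\ll0$, these maps for $n=r-1,r-2,\dots$ compose
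to a map $P\md r\to P$. It is $p^{r-1-i}V$ on the columns $i<r$ and $1$ on the
others, and so it is $\iota$. Thus $\iota$ is the composite of the $g_{m,n}$ with
$m\le n<r$, almost all of which are identity maps. Each $m<r$ occurs $r-m$ times,
and the proposition follows from \eqref{step}.
\end{proof}

\section{The special value formula}

\subsection*{Two lemmas in linear algebra}

For an isogeny $f\colon G\to G'$ of finitely generated $\Z_p$-modules,
\[
z(f)=|\det f|_p\cdot[G_{\mathrm{tors}}]/[G'_{\mathrm{tors}}],
\]
where the determinant is taken in bases of $G$ and $G'$ modulo torsion. Hence two
isogenies $f,g\colon G\to G'$ satisfy
\begin{equation}\label{ratio}
z(f)=z(g)\cdot|\det(g^{-1}f\mid G_\Q)|_p .
\end{equation}
We write $\det^*T$ for the product of the nonzero eigenvalues, with their
multiplicities, of a $\Q_p$-linear endomorphism $T$.

\begin{lemma}\label{lin}
Let $\alpha,\beta\colon G\to G'$ be homomorphisms of finitely generated
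$\Z_p$-modules. Suppose that $\beta$ is an isogeny, and that the endomorphism
$T=\beta^{-1}\alpha$ of $G_\Q$ satisfies $\Ker T^2=\Ker T$. Then the map
$f\colon\Ker\alpha\to\Coker\alpha$ induced by $\beta$ is an isogeny, and
\[
z(f)=z(\beta)\cdot|{\det}^*T|_p .
\]
\end{lemma}

\begin{proof}
Put $G_0=\Ker\alpha$, and consider
\[
h\colon G_0\oplus G/G_0\to G',\qquad(x,y)\mapsto\beta x+\alpha y .
\]
The maps $h$ and $\beta$ restrict to the same isogeny $G_0\to\beta G_0$. On the
quotients they induce the maps $\bar\alpha,\bar\beta\colon G/G_0\to G'/\beta G_0$
given by $\alpha$ and $\beta$. Now $\bar\beta$ is an isogeny, and
$\bar\beta^{-1}\bar\alpha$ is $T$ acting on $G_\Q/\Ker T$. By hypothesis this is
invertible, with determinant $\det^*T$. Hence $h$ is an isogeny, and
$z(h)=z(\beta)\,|\det^*T|_p$ by \eqref{ratio}. On the other hand, $h$ maps $G/G_0$
isomorphically onto $\alpha G$, and it induces $f$ on the quotients by these
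submodules. So $f$ is an isogeny with $z(f)=z(h)$.
\end{proof}

\begin{lemma}\label{semi}
Let $\varphi$ be a $\sigma$-linear endomorphism of a finite-dimensional $K$-vector
space $H$, and suppose that the minimum polynomial of $\varphi^a$ has at most a
simple root at $1$. Write $\det_K(1-t\varphi^a)=(1-t)^mQ(t)$ with $Q(1)\ne0$. Then
the $\Q_p$-linear map $T=w^{-1}(1-\varphi)$ satisfies
\[
\Ker T^2=\Ker T,\qquad\dim_{\Q_p}\Ker T=m,\qquad|{\det}^*T|_p=|Q(1)|_p .
\]
\end{lemma}

\begin{proof}
Suppose that $Ty=x$ and $Tx=0$, so that $(1-\varphi)y=wx$ and $\varphi x=x$.
Applying $1+\varphi+\dots+\varphi^{a-1}$ gives
\[
(1-\varphi^a)y=(\Tr w)x=x .
\]
Thus $(1-\varphi^a)^2y=0$, and the hypothesis forces $x=0$. This proves the first
assertion.

For every $c\in K$,
\[
{\det}_{\Q_p}(c-\varphi)={\det}_K(\Nm c-\varphi^a).
\]
Indeed, $K\otimes_{\Q_p}H=\bigoplus_{n\in\Z/a\Z}H_n$, where $H_0\simeq H$, the map
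$1\otimes c$ acts on $H_n$ as the scalar $\sigma^nc$, and $1\otimes\varphi$ sends
$H_n$ to $H_{n-1}$. The identity is the formula for the determinant of the
resulting cyclic block matrix. On taking $c=1+uw$ with $u\in\Q_p$, we obtain an
identity of polynomials in $u$:
\[
{\det}_{\Q_p}(w)\cdot{\det}_{\Q_p}(u+T)={\det}_K\bigl(\Nm(1+uw)-\varphi^a\bigr).
\]
By the first assertion, the term of lowest degree on the left is
$\det_{\Q_p}(w)\cdot\det^*T\cdot u^{\dim\Ker T}$. Since $\Tr w=1$, we have
$\Nm(1+uw)\equiv1+u$ modulo $u^2$, and so the term of lowest degree on the right
is $Q(1)u^m$. As $\det_{\Q_p}(w)$ is a unit, the other two assertions follow.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

Put $\alpha=\iota-\phi$ and $\beta=w\iota$. By (\ref{ext}), we may identify
$E(M,N(r))$ with $E(\alpha,\beta)$. The $\Z_p$-modules $H^j(B)$ are finitely
generated by (\ref{coh}a). By (\ref{index}), so are the $H^j(A)$, and $\beta$ is an
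isogeny with
\[
z(\beta)=z(\iota)=q^{-\chi(P,r)}.
\]
Let $\varphi=p^{-r}\Phi$, and write
\[
{\det}_K\bigl(1-t\varphi^a\mid H^j(B)_\Q\bigr)=(1-t)^{\rho_j}Q_j(t),
\qquad Q_j(1)\ne0 .
\]
Since $\varphi^a=q^{-r}\Phi^a$, the pole of $Z(P,t)$ at $q^{-r}$ has order
$\rho=\sum_j(-1)^j\rho_j$, and
\begin{equation}\label{value}
\lim_{t\to q^{-r}}Z(P,t)(1-q^rt)^\rho=\prod\nolimits_jQ_j(1)^{(-1)^{j+1}} .
\end{equation}

By \eqref{phi}, the isomorphism $\iota\colon H^j(A)_\Q\to H^j(B)_\Q$ carries
$\beta^{-1}\alpha$ to $w^{-1}(1-\varphi)$. The hypothesis of the theorem allows us
to apply (\ref{semi}) to $H^j(B)_\Q$, and then (\ref{lin}) to $H^j(\alpha)$ and
$H^j(\beta)$. We find that $f^j\colon\Ker\alpha^j\to\Coker\alpha^j$ is an isogeny
between modules of rank $\rho_j$, and that
\begin{equation}\label{zf}
z(f^j)=z(H^j(\beta))\cdot|Q_j(1)|_p .
\end{equation}

(a) By \eqref{ses}, $\Ext^j(M,N(r))$ is finitely generated of rank
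$\rho_{j-1}+\rho_j$. The alternating sum of these numbers vanishes.

(b) We have $\sum_j(-1)^{j+1}j(\rho_{j-1}+\rho_j)=\sum_j(-1)^j\rho_j=\rho$.

(c) By \eqref{diff}, the cocycles of degree $j$ in $E(\alpha,\beta)$ form the
inverse image of $\Ker f^j$ in \eqref{ses}, and the coboundaries form the image of
$f^{j-1}$ in $\Coker\alpha^{j-1}$. Hence there are exact sequences
\[
0\to\Coker f^{j-1}\to H^j(E(\alpha,\beta))\to\Ker f^j\to0 .
\]
The middle groups are therefore finite, and by \eqref{zf},
\[
\chi(M,N(r))=\prod\nolimits_jz(f^j)^{(-1)^j}
=q^{-\chi(P,r)}\prod\nolimits_j|Q_j(1)|_p^{(-1)^j}.
\]
In view of \eqref{value}, this is the required formula.\qed

\subsection*{Examples}

\begin{example}
Take $M=W$, $N=P=U_0$, and $r=1$. In $U_0$ the map $d$ is bijective, so $B$ is
acyclic and $Z(P,t)=1$. The map $dV$ is injective with cokernel $k$, so the only
nonzero Ext group is $\Ext^1(W,U_0(1))=H^1(A)=k$. From \eqref{hodge} we get
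$\chi(P,1)=h^{0,0}(P)=1$, and the formula reads $1=q^{-1}\cdot q$. The factor that
is usually accounted for by a domino number appears here as the order of $H^1(A)$.
\end{example}

\begin{example}
Taking $M=W$, and $N$ any object of $\Dc$ attached to a variety, gives Theorem 0.2
of \citealt{MR}. As explained in \S6 of that article, the case
$N=R\Gamma(S,W\Omega_S^\bullet)$ with $S$ smooth and projective over $k$ is the
$p$-part of Theorem 0.1 of \citealt{Milne}.
\end{example}

\end{document}
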